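\documentclass[10pt]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}

\begin{document}

\title[A short proof of the Mazur--Ulam property]{A short proof of the
Mazur--Ulam property for spaces of compact operators and weakly compact
JB$^*$-triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Peralta's theorem that every surjective isometry from
the unit sphere of a weakly compact JB$^*$-triple, such as $K(H)$ or any compact
C$^*$-algebra, onto the unit sphere of a real Banach space extends to a
surjective real linear isometry. The proof reads the coordinate of a point along
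a minimal tripotent from its distances to two opposite faces. It covers the
triples of low rank, and it uses neither the strong Mankiewicz property nor
ultrapowers or fixed point theorems.
\end{abstract}

\maketitle

\section{Introduction}

The extension of isometries between unit spheres, a problem raised by D. Tingley
\cite{Ting}, has been studied in operator algebras mainly through the faces of
the unit ball. Let $S(X)$ and $\B_X$ denote the unit sphere and the closed unit
ball of a Banach space $X$. Following L. Cheng and Y. Dong \cite{CD}, we say that
$X$ has the \emph{Mazur--Ulam property} if, for every real Banach space $Y$, each
surjective isometry $\Delta:S(X)\to S(Y)$ extends to a surjective real linear
isometry from $X$ onto $Y$. M. Mori and N. Ozawa \cite{MO} established this
property for unital C$^*$-algebras by means of a strengthening of Mankiewicz's
theorem, the strong Mankiewicz property. Their method was carried over to
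JBW$^*$-triples by J. Becerra Guerrero, M. Cueto-Avellaneda,
F.J. Fern\'andez-Polo and A.M. Peralta \cite{BCFP}, except for the Cartan factors
of rank two, which were settled by O.F.K. Kalenda and Peralta \cite{KP}.
\smallskip

After earlier work on isometries between the spheres of two weakly compact
JB$^*$-triples \cite{PT,FP}, Peralta proved that every such triple has the
Mazur--Ulam property \cite[Theorem 5.4]{Pe}. Two proofs of this theorem are known
to us. The original one relies on the main results of \cite{BCFP} and \cite{KP},
on the description of all closed faces of the ball, and on a strong Mankiewicz
theorem for $c_0$-sums. The second is the recent solution of Tingley's problem
for arbitrary Banach spaces by OpenAI \cite{OAI}. There one passes to ultrapowers
to attain a maximal distance defect, builds an invariant convex set of
directions, estimates a measure of noncompactness, aligns two chords by Darbo's
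fixed point theorem, and excludes the resulting configuration in two parameter
regimes.
\smallskip

It is natural to ask how much of this machinery Peralta's theorem requires. In
this note we prove the theorem in full (Theorem \ref{t main}) without any of it.
Apart from standard facts on tripotents, we use the Hahn--Banach and Mazur--Ulam
theorems and, for Hilbert spaces, a classical observation of M.M. Day. No earlier
result on isometries between spheres is assumed. The argument depends on the
spectral theory of these triples, so it does not recover the general theorem of
\cite{OAI}.
\smallskip

Section \ref{s background} lists the facts we need. In Section \ref{s faces} we
show that the condition ``$x-\lambda e$ is orthogonal to the minimal tripotent
$e$'' is a convex and symmetric condition on the pair $(\Delta(x),\lambda)$. This
remark replaces the strong Mankiewicz property. It shows that the homogeneous
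extension of $\Delta$ is additive along spectral resolutions and linear on the
orthogonal complement of each minimal tripotent, which already settles $K(H)$ for
infinite dimensional $H$. In Section \ref{s main} we deduce linearity on spin
factors in a few lines and complete the proof.

\section{Background and references}\label{s background}

We refer to \cite{Ka83,FR} for the basic theory of JB$^*$-triples. The triple
product $\{\cdot,\cdot,\cdot\}$ of a JB$^*$-triple $E$ is conjugate linear in the
middle variable and symmetric in the outer ones. For a C$^*$-algebra it is
$\frac12(ab^*c+cb^*a)$. We write $L(a,b)x=\{a,b,x\}$. By the Jordan identity,
$\delta=L(a,b)-L(b,a)$ is a derivation of the triple product, so $\exp(t\delta)$
is a triple automorphism for every real $t$.
\smallskip

A \emph{tripotent} is an element $e$ with $\{e,e,e\}=e$. It splits $E$ into the
eigenspaces $E_k(e)$ of $L(e,e)$ for the eigenvalues $k/2$ ($k=0,1,2$), with
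contractive projections $P_k(e)$. The \emph{Peirce rules} read
\[
\{E_i(e),E_j(e),E_k(e)\}\subseteq E_{i-j+k}(e),\qquad
\{E_2(e),E_0(e),E\}=\{E_0(e),E_2(e),E\}=\{0\},
\]
where $E_m(e)=\{0\}$ for $m\notin\{0,1,2\}$. The tripotent $e$ is \emph{minimal}
if $E_2(e)=\CC e\neq\{0\}$, and then $\{e,E,e\}=\CC e$. We write $a\perp b$ when
$L(a,b)=0$. This relation is symmetric and equivalent to $\{a,a,b\}=0$
\cite[Lemma 1]{BFGMP}. In particular, $x\perp e$ means $x\in E_0(e)$.
\smallskip

From now on $E$ is a non-zero \emph{weakly compact} JB$^*$-triple, that is, all
the maps $x\mapsto\{a,x,a\}$ are weakly compact. Equivalently, $E$ is a $c_0$-sum
of elementary triples \cite[Lemma 3.3 and Theorem 3.4]{BC}. Subspaces, linear
maps and functionals will be understood over $\RR$. We shall use five facts.

\begin{enumerate}[(F1)]
\item If $a\perp b$, then $\|a+b\|=\max\{\|a\|,\|b\|\}$ \cite[Lemma 1.3]{FR}.

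\item For a minimal tripotent $e$, put $\varphi_e(x)=\operatorname{Re}\mu$, where
$P_2(e)x=\mu e$. Then $\varphi_e$ is the only norm-one functional with value $1$
at $e$, and
\[
F_e:=\{x\in\B_E:\varphi_e(x)=1\}=e+\B_{E_0(e)}
\]
\cite[Proposition 1 and Lemma 1.6]{FR}.

\item Every non-zero $x\in E$ has a \emph{spectral resolution}, that is, a finite
or norm convergent expansion $x=\sum_n\lambda_ne_n$ with mutually orthogonal
minimal tripotents $e_n$ and $\|x\|=\lambda_1\geq\lambda_2\geq\dots>0$
\cite[Remark 4.6]{BC}. Hence the faces $F_e$ cover $S(E)$. If $x$ is orthogonal
to a tripotent $v$, then so is each $e_n$, because
$\lambda_n^2e_n=\{x,e_n,x\}\in E_0(v)$ by the Peirce rules.

\item If $E_0(e)=\{0\}$ for some minimal tripotent $e$, then $E$ is a Hilbert
space. Indeed, $E$ is then a single elementary triple, and it has rank one (see
\cite[Table 1]{Ka97}).

\item If $e\perp v$ are minimal tripotents, then $V=E_2(e+v)$ is a spin factor or
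$\CC\oplus^\infty\CC$ (\cite[Lemma 2.7]{FMP}, see also \cite[Lemma 3.6]{KP}). In
both cases $V=H\oplus iH$ for a real Hilbert space $H$ of dimension at least two,
and $\frac12(a\pm ib)$ are orthogonal minimal tripotents whenever $a,b\in H$ are
orthonormal. They are also minimal in $E$, since $\{V,E,V\}\subseteq V$.
\end{enumerate}

The Mazur--Ulam theorem \cite{MU} says that a surjective isometry between real
normed spaces which fixes $0$ is linear. Our last tool is Day's lemma, whose
short proof we recall.

\begin{lemma}[{\cite[Theorem 2.1]{Day}}]\label{l Day}
A real normed space $Y$ in which $\|y+z\|^2+\|y-z\|^2=4$ for all $y,z\in S(Y)$ is
an inner product space.
\end{lemma}

\begin{proof}
The parallelogram law involves two vectors, so we may assume $\dim Y=2$. Let
$|\cdot|\geq\|\cdot\|$ be the Euclidean norm given by the John ellipse of $\B_Y$.
The contact set $C=\{y:|y|=\|y\|=1\}$ is closed, symmetric and spans $Y$. For
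independent $y,z\in C$ we have
$4=\|y+z\|^2+\|y-z\|^2\leq|y+z|^2+|y-z|^2=4$, whence $(y+z)/|y+z|\in C$. So $C$
has no complementary arc in the ellipse, and the two norms agree.
\end{proof}

\section{Orthogonal additivity derived from the maximal faces}\label{s faces}

For the rest of the note we fix a real Banach space $Y$ and a surjective isometry
$\Delta:S(E)\to S(Y)$. We put
\[
T(0)=0,\qquad T(x)=\|x\|\,\Delta(x/\|x\|)\quad(x\neq0).
\]
The map $T:E\to Y$ is a continuous, positively homogeneous, norm preserving
bijection, and it is the only possible linear extension of $\Delta$. Our task is
to show that it is linear.
\smallskip

The first lemma is a special case of known results (\cite[Lemma 5.1]{CD},
\cite[Lemma 3.5]{Tan}, \cite[Proposition 2.3]{Mori}). In our setting it has a
direct proof.

\begin{lemma}\label{l faces}
For each minimal tripotent $e$, the set $D_e=\Delta(F_e)$ is convex and
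$D_{-e}=-D_e$.
\end{lemma}

\begin{proof}
By (F2), a point $x\in S(E)$ lies in $F_e$ if and only if $\|x+e\|=2$. With
$y_0=-\Delta(-e)$, this gives
\[
D_e=\{y\in S(Y):\|y+y_0\|=2\},\qquad\hbox{and so } y_0\in D_e.
\]
Every point of $D_e$ is at distance $2$ from every point of $D_{-e}$, since the
same is true of $F_e$ and $F_{-e}=-F_e$. Applied to $y_0$, this shows that
$-D_{-e}\subseteq D_e$, and exchanging $e$ with $-e$ gives equality. Therefore
$\|y+y'\|=2$ for all $y,y'\in D_e$.

Fix $y,y'\in D_e$. The segment $[y,y_0]$ lies in $S(Y)$, so its midpoint $m$
belongs to $D_e$, and hence $\|m+y'\|=2$. A norm-one functional which takes the
value $2$ at $m+y'$ equals $1$ at $y$, $y_0$ and $y'$. It follows that
$[y,y']\subseteq D_e$.
\end{proof}

The next lemma is the key step. Distances to a pair of opposite faces also
underlie the study of generalized lush spaces in \cite{THL}, and the idea of
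obtaining convex subsets of $Y$ from distance inequalities appears in
\cite[Proposition 3.5]{Pe}.

\begin{lemma}\label{l coordinate}
For each minimal tripotent $e$ there is a convex symmetric set
$\Gamma_e\subseteq Y\times\RR$ such that, for all $x\in S(E)$ and $\lambda\in\RR$,
\[
(\Delta(x),\lambda)\in\Gamma_e\quad\Longleftrightarrow\quad
x\in\lambda e+E_0(e).
\]
\end{lemma}

\begin{proof}
Let $\Gamma_e$ consist of the pairs $(y,\lambda)$ for which there are
$y^+\in D_e$ and $y^-\in D_{-e}$ with
\[
\|y^+-y\|\leq1-\lambda,\qquad\|y-y^-\|\leq1+\lambda.
\]
This set is convex and symmetric by Lemma \ref{l faces}. If
$x=\lambda e+x_0\in S(E)$ with $x_0\in E_0(e)$, then $|\lambda|,\|x_0\|\leq1$ by
(F1), and the points $y^\pm=\Delta(\pm e+x_0)$ show that
$(\Delta(x),\lambda)\in\Gamma_e$.

Conversely, let $(\Delta(x),\lambda)\in\Gamma_e$ and write $y^\pm=\Delta(x^\pm)$
with $x^\pm\in F_{\pm e}$. Then
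\[
2=\varphi_e(x^+-x)+\varphi_e(x-x^-)\leq\|x^+-x\|+\|x-x^-\|
\leq(1-\lambda)+(1+\lambda).
\]
Thus $\varphi_e(x^+-x)=\|x^+-x\|=1-\lambda$, that is, $x^+-x\in(1-\lambda)F_e$.
By (F2), $x\in\lambda e+E_0(e)$.
\end{proof}

\begin{lemma}\label{l combinations}
Let $x_1,x_2\in S(E)$ lie in the closed real span of mutually orthogonal minimal
tripotents $(e_n)$, and let $c_1,c_2\in\RR$ satisfy $|c_1|+|c_2|=1$. If
$c_1\Delta(x_1)+c_2\Delta(x_2)$ has norm one, then it equals
$\Delta(c_1x_1+c_2x_2)$.
\end{lemma}

\begin{proof}
Write $c_1\Delta(x_1)+c_2\Delta(x_2)=\Delta(x)$ and $z=x-c_1x_1-c_2x_2$. Let $e$
be a minimal tripotent which is either one of the $e_n$ or orthogonal to all of
them. Then $x_j\in\lambda_je+E_0(e)$ for some real $\lambda_j$, so
$(\Delta(x_j),\lambda_j)\in\Gamma_e$. As $\Gamma_e$ is convex and symmetric, it
contains $(\Delta(x),c_1\lambda_1+c_2\lambda_2)$. Lemma \ref{l coordinate} now
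gives $z\perp e$.

In particular, $z\perp e_n$ for every $n$. If $z\neq0$, a tripotent $e$ from its
spectral resolution is orthogonal to every $e_n$ by (F3). The previous paragraph
then yields $z\perp e$, which is absurd.
\end{proof}

Identities like those in the next proposition were derived from the strong
Mankiewicz property in \cite[Corollary 4.1]{BCFP}, \cite[Corollary 2.8]{KP} and
the proof of \cite[Theorem 5.4]{Pe}. Here they come from Lemma
\ref{l combinations}.

\begin{proposition}\label{p additivity}
The following statements hold:
\begin{enumerate}[$(a)$]
\item $T$ is linear on $E_0(v)$ for every minimal tripotent $v$;
\item $T(\sum_n\lambda_ne_n)=\sum_n\lambda_nT(e_n)$ for every spectral
resolution;
\item $T$ is linear on $\CC p+\CC q$ for any orthogonal minimal tripotents $p,q$.
\end{enumerate}
\end{proposition}

\begin{proof}
$(a)$ Let $x\in S(E_0(v))$. By (F3), Lemma \ref{l combinations} applies to the
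points $v\pm x\in F_v$. Half the difference of their images has norm $\|x\|=1$,
and convex combinations of their images have norm one because $D_v$ is convex.
Hence, for $t\in[-1,1]$,
\begin{align*}
\Delta(x)&=\tfrac12\Delta(v+x)-\tfrac12\Delta(v-x),\\
\Delta(v+tx)&=\tfrac{1+t}2\Delta(v+x)+\tfrac{1-t}2\Delta(v-x).
\end{align*}
The first identity gives $\Delta(-x)=-\Delta(x)$, so $T$ is homogeneous on
$E_0(v)$ for all real scalars. The two together give
$\Delta(v+tx)=\Delta(v)+t\Delta(x)$, that is,
\begin{equation}\label{eq face}
T(v+z)=T(v)+T(z)\qquad(z\in\B_{E_0(v)}).
\end{equation}
So $T$ maps $\B_{E_0(v)}$ isometrically onto the convex set $D_v-\Delta(v)$. By
homogeneity, $T$ is an isometry on all of $E_0(v)$, and $T(E_0(v))$ is convex and
stable under real scalars, hence a subspace. The Mazur--Ulam theorem gives $(a)$.
\smallskip

$(b)$ We may assume $\lambda_1=1$. Apply \eqref{eq face} with $v=e_1$, and use
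that $T$ is linear and continuous on $E_0(e_1)$.
\smallskip

$(c)$ Unimodular multiples of minimal tripotents are minimal tripotents, so $(b)$
gives $T(\alpha p+\beta q)=T(\alpha p)+T(\beta q)$ for $\alpha,\beta\in\CC$. By
$(a)$, $T$ is linear on $\CC p\subseteq E_0(q)$ and on $\CC q\subseteq E_0(p)$.
\end{proof}

\begin{remark}
If $E=K(H)$ with $H$ infinite dimensional, the proof is already over. Any two
finite rank operators are orthogonal to a common rank-one projection. By $(a)$
and continuity, $T$ is linear.
\end{remark}

\section{The Mazur--Ulam property for weakly compact JB$^*$-triples}
\label{s main}

In general two minimal tripotents need not be orthogonal to a third one, so we
need two more kinds of subspaces on which $T$ is linear. For the first we follow
\cite[Proposition 4.15]{BCFP}.

\begin{lemma}\label{l Hilbert}
If $E$ is a Hilbert space, then $T$ is linear.
\end{lemma}

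\begin{proof}
The faces $F_e$ are singletons which cover $S(E)$, so $\Delta$ is odd by Lemma
\ref{l faces}. Thus $\|\Delta(x)\pm\Delta(x')\|=\|x\pm x'\|$ for $x,x'\in S(E)$,
and $Y$ is an inner product space by Lemma \ref{l Day}. By polarization and
homogeneity, $T$ preserves real inner products, and therefore it is linear.
\end{proof}

The second covers the spin factors, which were first treated in \cite{KP}.

\begin{lemma}\label{l spin}
If $e\perp v$ are minimal tripotents, then $T$ is linear on $E_2(e+v)$.
\end{lemma}

\begin{proof}
Write $E_2(e+v)=H\oplus iH$ as in (F5). If $P\subseteq H$ is a plane with
orthonormal basis $a,b$, then $P+iP=\CC(a+ib)+\CC(a-ib)$, so $T$ is linear on
$P+iP$ by Proposition \ref{p additivity}$(c)$. Any two vectors $h,k\in H$ lie in
such a plane. Hence $T$ is linear on $H$ and on $iH$, and
$T(h+ik)=T(h)+T(ik)$.
\end{proof}

The passage to a rank-two subtriple containing two given minimal tripotents is an
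idea from \cite{FP,KP}. We only need the following computation (compare
\cite[Lemma 3.10]{FP}).

\begin{lemma}\label{l Peirce}
Let $e$ and $u$ be minimal tripotents with $P_0(e)u\neq0$. Then $u\in E_2(e+v)$
for some minimal tripotent $v\perp e$.
\end{lemma}

\begin{proof}
Put $u_k=P_k(e)u$, and let $\lambda v$ be a term of the spectral resolution of
$u_0$. Then $v\perp e$ and $L(u_0,v)=\lambda L(v,v)$. Since $u$ is minimal,
$\{u,v,u\}=\kappa u$ for some $\kappa\in\CC$. By the Peirce rules, the components
of this identity in $E_0(e)$ and $E_1(e)$ are
\[
\kappa u_0=\{u_0,v,u_0\}=\lambda^2v,\qquad
\kappa u_1=2\{u_0,v,u_1\}=2\lambda\{v,v,u_1\}.
\]
The first forces $u_0=\lambda v$ and $\kappa=\lambda$, and then the second reads
$L(v,v)u_1=\frac12u_1$. So the operator $L(e+v,e+v)=L(e,e)+L(v,v)$ fixes each of
$u_2$, $u_1$ and $u_0$.
\end{proof}

For each minimal tripotent $e$, we separate the convex set $D_e$ from the open
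unit ball of $Y$ and obtain a norm-one functional $\psi_e\in Y^*$ which equals
$1$ on $D_e$.

\begin{proposition}\label{p functionals}
For all minimal tripotents $e$ and $u$ we have $\psi_e(T(u))=\varphi_e(u)$.
\end{proposition}

\begin{proof}
Suppose that $T$ is linear on a subspace containing $e$ and $u$. There $\psi_eT$
is a norm-one functional with value $1$ at $e$, so it agrees with $\varphi_e$ by
the Hahn--Banach theorem and (F2). This proves the assertion in three cases:
\begin{enumerate}[$(i)$]
\item $E_0(e)=\{0\}$, by (F4) and Lemma \ref{l Hilbert};
\item $P_0(e)u\neq0$, by Lemmas \ref{l Peirce} and \ref{l spin};
\item some minimal tripotent is orthogonal to $e$ and $u$, by Proposition
\ref{p additivity}$(a)$.
\end{enumerate}

The remaining case is a limit of $(ii)$. In that case $u=u_2+u_1$ with
$u_k\in E_k(e)$, and by (F3) there is a minimal tripotent $v\perp e$, which is
not orthogonal to $u$. Since $v\perp u_2$, we have $\{u_1,u_1,v\}\neq0$. Consider
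the minimal tripotents
\[
u(t)=\exp\big(t(L(v,u)-L(u,v))\big)u\qquad(t\in\RR).
\]
As $\{u,v,u\}\in\CC u\subseteq\ker P_0(e)$, the Peirce rules give
\[
P_0(e)u'(0)=P_0(e)\{v,u,u\}=\{v,u_1,u_1\}\neq0.
\]
Thus $u(t)$ satisfies $(ii)$ for small $t\neq0$, and we let $t\to0$.
\end{proof}

We conclude with the usual argument by norming functionals
(cf.\ \cite[Lemma 2.1]{FW} and \cite[Lemma 6]{MO}).

\begin{theorem}\label{t main}
Let $E$ be a weakly compact JB$^*$-triple and let $Y$ be a real Banach space.
Then each surjective isometry $\Delta:S(E)\to S(Y)$ has a unique extension to a
surjective real linear isometry from $E$ onto $Y$.
\end{theorem}

\begin{proof}
By (F3) and Propositions \ref{p additivity}$(b)$ and \ref{p functionals}, the map
$\psi_eT$ coincides on all of $E$ with the linear functional $\varphi_e$, for
every minimal tripotent $e$. The sets $D_e$ cover $S(Y)$, so the functionals
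$\psi_e$ separate the points of $Y$. Hence $T$ is linear. It is a norm preserving
bijection extending $\Delta$, and uniqueness follows from homogeneity.
\end{proof}

Every $c_0$-sum of algebras $K(H_i)$ is a weakly compact JB$^*$-triple, so we
also recover \cite[Corollaries 4.2 and 5.5]{Pe}.

\begin{corollary}
Every compact C$^*$-algebra, and in particular $K(H)$ for any complex Hilbert
space $H$, has the Mazur--Ulam property.
\end{corollary}

\end{document}
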